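# Approximability of Mixed $\mathcal H_2/\mathcal H_\infty$ Control: A Golden-Ratio Guarantee and Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed $\mathcal H_2/\mathcal H_\infty$ control asks for the least LQG cost compatible with an $\mathcal H_\infty$ bound. The standard Riccati, LMI and policy optimization methods minimize an upper bound on this cost, and their optimality guarantees concern that surrogate. We study how well they solve the original problem. Our main result covers the case where both norms are measured on one channel: *the central $\mathcal H_\infty$ controller costs at most $(1+\sqrt5)/2$ times as much as any controller, of any order, that meets the same bound.* This holds at every feasible level, for state and output feedback, and the constant is the best possible over convex classes of closed-loop maps. For two channels, relaxing the bound by a factor $1+\delta$ makes the surrogate an $O(1/\delta)$-approximation. We also prove that the original static state-feedback problem is NP-hard in both cases. With two channels and no relaxation it admits no constant-factor approximation, and with relaxation no polynomial-time method improves the exponent of $\delta$, unless P = NP.

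## 1 Introduction

A feedback design is usually judged both by its average cost under noise and by its gain under the worst disturbance. Mixed $\mathcal H_2/\mathcal H_\infty$ control minimizes the first subject to a bound on the second. No efficient exact method is known for static gains [9], and when the bound is active the best dynamic controller can have infinite order [7, 8]. Since the work of Bernstein and Haddad [2] and Khargonekar and Rotea [3], the usual remedy has been to minimize a Riccati upper bound on the $\mathcal H_2$ cost.

This surrogate is now well understood. Pai, Watanabe, Tang and Zheng [1] show that all its stationary points are global minimizers. In the single-channel case the only stationary point is the central $\mathcal H_\infty$ controller [4], which policy gradient methods can find [12].

These results leave open whether the resulting controller is good for the cost one set out to minimize. The ratio of the upper bound to the true cost is controlled only when the $\mathcal H_\infty$ constraint has slack, and slack is scarce in the problems of interest. We give guarantees for the true cost and identify complexity barriers to improving them.

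### 1.1 Our contributions

1. **A universal guarantee for the central controller.** In the single-channel case, its squared $\mathcal H_2$ norm is within the golden ratio $\varphi=(1+\sqrt5)/2$ of the constrained optimum over controllers of all orders (Theorem 1). The constant is independent of the plant, its dimension and the robustness level. The result extends to output feedback and to every convex class of closed-loop maps, and in that generality $\varphi$ is sharp (Theorem 2).

2. **A trade-off for two channels.** Solving the surrogate at level $(1+\delta)\beta$ gives a static gain whose cost is $O(1/\delta)$ times the optimum at level $\beta$ over controllers of all orders (Theorem 3).

3. **Hardness of the original problem.** For two channels, a factor $\delta^{-1+\nu}$ is NP-hard to achieve for every fixed $\nu\in(0,1)$. Without relaxation, even a nearly exponential factor is NP-hard (Theorem 4). Exact optimization is NP-hard for one channel as well (Theorem 5). All instances have two inputs, are open-loop stable, and satisfy the assumptions of [1].

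### 1.2 Related work

**Mixed $\mathcal H_2/\mathcal H_\infty$ control.** The surrogate originates in [2, 3], and for one channel it coincides with the entropy minimized by the central controller [5, 6]. The original problem has been approached by iterative methods for static gains [9], by local nonsmooth optimization [11], and through a frequency-domain description of the irrational optimum [8]. These works do not give a worst-case ratio for the central controller.

**Bounds on the $\mathcal H_2$ cost.** The closest results we know are those of Kaftal, Larson and Weiss [13] and Foias and Frazho [14] on one-block interpolation. They give a solution at level $\beta$ with $\mathcal H_2$ norm at most $\beta d_2/\sqrt{\beta^2-d_\infty^2}$, where $d_2$ and $d_\infty$ are the two unconstrained optimal norms. This factor diverges as $\beta\downarrow d_\infty$. Theorem 1 compares with the constrained optimum and is uniform in $\beta$. Hassibi and Kailath [10] bound the constrained optimum from above using a feasible controller, whereas Theorem 1 bounds it from below. Theorem 3 is an estimate of the type in [13, 14]. Its proof combines the worst-case disturbance interpretation of the surrogate [15] with the reduction to static gains in [3].

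**Complexity of feedback design.** Stabilization with interval bounds on the gain is NP-hard [16], and recent preprints prove NP-hardness of unrestricted static output feedback [17, 18]. In our problem the whole state is measured, the gain is unrestricted, and either objective alone is handled by a Riccati equation. The difficulty comes from combining the two. Our reduction does not use [16–18].

### 1.3 Paper outline

Section 2 states the problem and recalls the surrogate. Section 3 proves the golden-ratio guarantee, Section 4 treats two channels, and Section 5 presents the hardness results. Section 6 concludes, and the longer proofs are in the appendices.

**Notations.** We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms, and $M^*$ for the conjugate transpose. The set $\mathcal{RH}_2$ consists of the stable, strictly proper, real rational matrices. For $G\in\mathcal{RH}_2$, we set $\|G\|_{\mathcal H_2}^2=\frac1{2\pi}\int_{\mathbb R}\|G(\mathrm j\omega)\|_F^2\,d\omega$.

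## 2 Preliminaries

### 2.1 System dynamics and closed-loop responses

Consider
$$\dot x=Ax+Bu+B_ww,\qquad z_i=\begin{bmatrix}Q_i^{1/2}x\\R_i^{1/2}u\end{bmatrix},\quad i\in\{2,\infty\},$$
and put $W=B_wB_w^{\mathsf T}$. Following the system-level description [19], a *response* is a pair $\Phi=(\Phi_x,\Phi_u)$ in $\mathcal{RH}_2$ with
$$(sI-A)\Phi_x-B\Phi_u=B_w. \tag{1}$$
Every internally stabilizing linear state-feedback controller of finite order produces a response, namely its closed-loop map from $w$ to $(x,u)$.

Let $\mathbf T_i(\Phi)$ be the map from $w$ to $z_i$. The *true cost* is $J(\Phi)=\|\mathbf T_2(\Phi)\|_{\mathcal H_2}^2$. For a static gain $u=Kx$ with $A_K=A+BK$ Hurwitz, we write $\mathbf T_i(K)$ and $J(K)$. Let $\mathcal K_\beta$ be the set of stabilizing gains with $\|\mathbf T_\infty(K)\|_{\mathcal H_\infty}<\beta$.

We work under the hypotheses of [1].

**Assumption 1.** The pair $(A,B)$ is stabilizable, $(Q_2^{1/2},A)$ is detectable, and $\mathcal K_\beta\ne\emptyset$. Moreover, $Q_2\succeq0$ and $W,Q_\infty,R_2,R_\infty\succ0$.

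The *single-channel* case is $Q_2=Q_\infty=:Q$ and $R_2=R_\infty=:R$. There we write $\mathbf T$ for both maps.

### 2.2 The surrogate problem

We use the following form of the bounded real lemma [20, Corollary 13.24]. If $\mathcal A$ is Hurwitz, $(\mathcal A,\mathcal B)$ is controllable and $\|\mathcal C(sI-\mathcal A)^{-1}\mathcal B\|_{\mathcal H_\infty}<\beta$, then
$$\mathcal A\mathcal X+\mathcal X\mathcal A^{\mathsf T}+\beta^{-2}\mathcal X\mathcal C^{\mathsf T}\mathcal C\mathcal X+\mathcal B\mathcal B^{\mathsf T}=0 \tag{2}$$
has a unique solution $\mathcal X\succ0$ for which $\mathcal A+\beta^{-2}\mathcal X\mathcal C^{\mathsf T}\mathcal C$ is Hurwitz.

For $K\in\mathcal K_\beta$, let $X_K$ be this solution for the realization of $\mathbf T_\infty(K)$ with state matrix $A_K$. The surrogate cost is
$$J_{\rm mix}(K)=\operatorname{tr}\big((Q_2+K^{\mathsf T}R_2K)X_K\big)\ \ge\ J(K).$$

**Fact 1** ([1, Theorems 3 and 7, Proposition 1]). *The infimum of $J_{\rm mix}$ over $\mathcal K_\beta$ equals*
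$$\begin{aligned}V(\beta)=\min_{X\succ0,\,Y}\ &\operatorname{tr}(Q_2X)+\operatorname{tr}(R_2YX^{-1}Y^{\mathsf T})\\ \text{s.t. }\ &AX+XA^{\mathsf T}+BY+Y^{\mathsf T}B^{\mathsf T}+W+\beta^{-2}(XQ_\infty X+Y^{\mathsf T}R_\infty Y)\preceq0.\end{aligned} \tag{3}$$
*The minimum is attained. If $K=YX^{-1}$ for a minimizer, or if $K$ is a stationary point of $J_{\rm mix}$, then $K$ is stabilizing, $\|\mathbf T_\infty(K)\|_{\mathcal H_\infty}\le\beta$, and $J(K)\le V(\beta)$.*

**Fact 2** ([4]; [1, Theorem 5]). *In the single-channel case, the equation*
$$A^{\mathsf T}P+PA+P(\beta^{-2}W-BR^{-1}B^{\mathsf T})P+Q=0 \tag{4}$$
*has a symmetric solution with $A+(\beta^{-2}W-BR^{-1}B^{\mathsf T})P$ Hurwitz. The central gain $K_{\rm c}=-R^{-1}B^{\mathsf T}P$ lies in $\mathcal K_\beta$ and is the only stationary point of $J_{\rm mix}$.*

### 2.3 Problem statement

The optimal true costs over static gains and over all responses are
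$$J_{\rm st}(\beta)=\inf_{K\in\mathcal K_\beta}J(K),\qquad J_{\rm dyn}(\beta)=\inf\{J(\Phi):\|\mathbf T_\infty(\Phi)\|_{\mathcal H_\infty}\le\beta\}.$$
Clearly $J_{\rm dyn}\le J_{\rm st}$. We ask two questions.

1. **Quality of the surrogate.** How far is the true cost of its minimizer from $J_{\rm dyn}$?
2. **Limits of computation.** Can any efficient method do substantially better, even against the weaker benchmark $J_{\rm st}$?

## 3 The Central Controller Is Nearly Optimal

### 3.1 A golden-ratio guarantee

**Theorem 1.** *Under Assumption 1, in the single-channel case,*
$$J_{\rm dyn}(\beta)\ \le\ J_{\rm st}(\beta)\ \le\ J(K_{\rm c})\ \le\ \frac{1+\sqrt5}{2}\,J_{\rm dyn}(\beta).$$

The gain $K_{\rm c}$ meets the $\mathcal H_\infty$ constraint with no relaxation, and $\beta$ may be arbitrarily close to the optimal level. In terms of the $\mathcal H_2$ norm, the loss is at most $\sqrt\varphi<1.273$.

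Three consequences follow. Controller memory can improve on a static gain by at most a factor $\varphi$. One Riccati equation and one Lyapunov equation locate both true optima in the interval $[J(K_{\rm c})/\varphi,\ J(K_{\rm c})]$. Finally, every policy optimization method that converges to a stationary point of $J_{\rm mix}$ in $\mathcal K_\beta$ reaches a $\varphi$-approximation of the true optimum.

The proof compares the two closed loops directly, without estimating the value of $J_{\rm mix}$. It rests on two lemmas.

**Lemma 1.** *Let $T,S$ be complex matrices of equal size with $\|T\|<1$ and $\|S\|\le1$. Then*
$$\|T\|_F^2-\varphi\|S\|_F^2\ \le\ \frac2\varphi\operatorname{Re}\operatorname{tr}\big[(I-T^*T)^{-1}T^*(T-S)\big]. \tag{5}$$

*Proof.* We first show that, for $0\le\sigma<1$ and $0\le\rho\le1$,
$$E:=(1-\sigma^2)(\varphi\rho^2-\sigma^2)+\tfrac2\varphi\,\sigma(\sigma-\rho)\ge0.$$
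Expanding and using $\varphi^{-3}=2\varphi^{-1}-1$ gives
$$E=\varphi(1-\sigma^2)\big(\rho-\sigma\varphi^{-2}\big)^2+\tfrac2\varphi\,\sigma^3(\sigma-\rho).$$
If $\rho\le\sigma$, both terms are nonnegative. If $\rho>\sigma$, then $\rho-\sigma\varphi^{-2}\ge\rho/\varphi$ and $\rho-\sigma\le\rho(1-\sigma)$. Hence
$$E\ge\frac{\rho(1-\sigma)}{\varphi}\big[(1+\sigma)\rho-2\sigma^3\big]\ge0,$$
because $(1+\sigma)\rho\ge2\sigma^2$.

Now take an orthonormal eigenbasis $(v_i)$ of $T^*T$, and set $\sigma_i=|Tv_i|$ and $\rho_i=|Sv_i|$. By the Cauchy–Schwarz inequality,
$$\operatorname{Re}\operatorname{tr}\big[(I-T^*T)^{-1}T^*(T-S)\big]=\sum_i\frac{\sigma_i^2-\operatorname{Re}\,(Tv_i)^*Sv_i}{1-\sigma_i^2}\ge\sum_i\frac{\sigma_i(\sigma_i-\rho_i)}{1-\sigma_i^2}.$$
Since $E\ge0$, the last sum is at least $\frac\varphi2\sum_i(\sigma_i^2-\varphi\rho_i^2)$. This is (5). ∎

The second lemma is the first-order condition behind the minimum entropy principle [5, 6]. We include a direct proof.

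**Lemma 2.** *Let $\beta=1$, $T=\mathbf T(K_{\rm c})$ and $S=\mathbf T(\Phi)$ for any response $\Phi$. Then*
$$\int_{\mathbb R}\big[(I-T^*T)^{-1}T^*(S-T)\big](\mathrm j\omega)\,d\omega=0.$$

*Proof.* Write $K=K_{\rm c}$, $\Psi=(sI-A_K)^{-1}$ and $C=\begin{bmatrix}Q^{1/2}\\R^{1/2}K\end{bmatrix}$, so that $T=C\Psi B_w$. Equation (4) reads $A_K^{\mathsf T}P+PA_K+PWP+C^{\mathsf T}C=0$. On the imaginary axis it gives
$$\Psi^*C^{\mathsf T}C\Psi=P\Psi+\Psi^*P-\Psi^*PWP\Psi. \tag{6}$$
Therefore $I-T^*T=M^*M$, where $M=I-B_w^{\mathsf T}P\Psi B_w$.

Put $\Delta=\Phi_u-K\Phi_x\in\mathcal{RH}_2$. By (1), $\Phi_x=\Psi(B_w+B\Delta)$, and hence
$$S-T=C\Psi B\Delta+\begin{bmatrix}0\\R^{1/2}\Delta\end{bmatrix}.$$
Using (6) and $K^{\mathsf T}R=-PB$, we obtain
$$T^*(S-T)=B_w^{\mathsf T}\Psi^*(C^{\mathsf T}C\Psi B-PB)\Delta=M^*B_w^{\mathsf T}P\Psi B\Delta.$$
The integrand is thus
$$M^{-1}B_w^{\mathsf T}P\Psi B\Delta=B_w^{\mathsf T}P(sI-A_K-WP)^{-1}B\Delta.$$
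By Fact 2, this function is analytic in the closed right half-plane and decays like $|s|^{-2}$. Its integral vanishes by Cauchy's theorem. ∎

*Proof of Theorem 1.* Only the last inequality needs proof. Replacing $B_w$ by $B_w/\beta$ scales all responses equally and preserves $K_{\rm c}$, so we may take $\beta=1$. Let $T=\mathbf T(K_{\rm c})$, and let $S=\mathbf T(\Phi)$ with $\|S\|_{\mathcal H_\infty}\le1$. Apply (5) at every frequency and integrate. The right side integrates to zero by Lemma 2, so $\|T\|_{\mathcal H_2}^2\le\varphi\|S\|_{\mathcal H_2}^2$. ∎

The loss from using a static gain is already present for first-order plants.

**Example 1.** Let $A=B=B_w=R=1$ and $Q>0$. A feasible gain $u=-kx$ has $k>1$ and $k/(k-1)<\beta$. Its cost is at least $k^2/(2(k-1))\ge k/2$. Thus $J_{\rm st}(\beta)\ge1/(2(\beta-1))$.

The function $L_0(s)=(2+s)/(2+3s+2s^2)$ satisfies
$$\|L_0\|_{\mathcal H_\infty}=1,\qquad \|L_0\|_{\mathcal H_2}^2=\tfrac5{12},\qquad L_0(s)=1-s+O(s^2)\ \text{ near }0.$$
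For large $\omega_0$, put $L(s)=L_0(s/\omega_0)/L_0(1/\omega_0)$. Since $L(1)=1$, the pair $\Phi_u=-L$, $\Phi_x=(1-L)/(s-1)$ is a response.

Choose $\beta=\|L\|_{\mathcal H_\infty}+\omega_0^{-2}=1+\omega_0^{-1}+O(\omega_0^{-2})$, and then choose $Q$ small. The response is feasible and costs $(1+o(1))\,5\omega_0/12$, while $J_{\rm st}\ge(1-o(1))\,\omega_0/2$. Hence the constant in Theorem 1 cannot be lowered below $6/5$.

### 3.2 Output feedback and sharpness

For $T\in\mathcal{RH}_2$ with $\|T\|_{\mathcal H_\infty}<\beta$, the entropy is the convex functional
$$\mathcal I_\beta(T)=-\frac{\beta^2}{2\pi}\int_{\mathbb R}\log\det\big(I-\beta^{-2}T^*T\big)(\mathrm j\omega)\,d\omega.$$

**Theorem 2.** *Let $\mathcal T\subset\mathcal{RH}_2$ be convex, and suppose that $T$ minimizes $\mathcal I_\beta$ over the elements of $\mathcal T$ with $\mathcal H_\infty$ norm below $\beta$. Then*
$$\|T\|_{\mathcal H_2}^2\le\varphi\,\|S\|_{\mathcal H_2}^2\quad\text{for all }S\in\mathcal T\text{ with }\|S\|_{\mathcal H_\infty}\le\beta.$$
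*The statement is false for every constant smaller than $\varphi$.*

The proof is in Appendix A. Its main application is the standard output-feedback problem.

**Corollary 1.** *For a plant satisfying the standard assumptions of [4] and any level $\beta$ above the optimal one, the LQG cost of the central output-feedback controller is at most $\varphi$ times that of every stabilizing finite-order linear controller with closed-loop $\mathcal H_\infty$ norm at most $\beta$.*

*Proof.* A closed loop that is not strictly proper has infinite cost. By the Youla parametrization [20], the strictly proper closed loops of stabilizing controllers form an affine set. The central controller minimizes $\mathcal I_\beta$ over the members of this set with norm below $\beta$ [5, 6]. Theorem 2 applies. ∎

## 4 Two Channels: Trading Robustness for Cost

Section 5 shows that no efficient method has a guarantee like Theorem 1 for distinct channels, unless P = NP. A guarantee returns once the robustness level is relaxed.

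**Theorem 3.** *Under Assumption 1, for every $\delta>0$,*
$$V\big((1+\delta)\beta\big)\ \le\ \frac{(1+\delta)^2}{\delta(2+\delta)}\,J_{\rm dyn}(\beta).$$

The proof is in Appendix B. By Fact 1, solving the convex program (3) at level $(1+\delta)\beta$, with $\delta\le1$, yields a static gain with
$$\|\mathbf T_\infty(K)\|_{\mathcal H_\infty}\le(1+\delta)\beta,\qquad J(K)\le\frac{4}{3\delta}J_{\rm dyn}(\beta).$$
Every stationary point of the surrogate at that level obeys the same bounds. The choice $1+\delta=\sqrt2$ shows that any pair of norms achieved by a dynamic controller is matched by a static gain, within a factor $\sqrt2$ in each norm.

## 5 Hardness via Polynomial Factorization

### 5.1 Limits of efficient synthesis

The matrices $A,B,W,Q_i,R_i$ and all scalar inputs are rational and encoded in binary. We denote the input length by $L$.

**Theorem 4.** *Fix $\nu\in(0,1)$. Unless P = NP, neither of the following tasks can be done in polynomial time for all two-channel problems satisfying Assumption 1:*

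1. *given $\delta\in(0,1)$, find a stabilizing gain with $\|\mathbf T_\infty(K)\|_{\mathcal H_\infty}\le(1+\delta)\beta$ and $J(K)\le\delta^{-1+\nu}J_{\rm st}(\beta)$;*
2. *find a stabilizing gain with $\|\mathbf T_\infty(K)\|_{\mathcal H_\infty}\le\beta$ and $J(K)\le2^{L^{1-\nu}}J_{\rm st}(\beta)$.*

*This remains true when $A$ is Hurwitz and there are two control inputs.*

Thus the surrogate attains the best possible exponent of $\delta$.

**Theorem 5.** *For single-channel problems satisfying Assumption 1, deciding whether $J_{\rm st}(\beta)\le J_0$ for a given rational $J_0$ is NP-hard. This remains true when $A$ is Hurwitz and there are two control inputs.*

We prove Theorem 4 below and Theorem 5 in Appendix C.4. The idea is that a nearly saturated $\mathcal H_\infty$ bound can prevent a static gain from using selected state coordinates. The remaining entries of the gain must then factor a polynomial in order to cancel the noise.

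### 5.2 Construction of the instances

**Step 1: A partition problem.** Let $\lambda_1,\dots,\lambda_{2\ell}\ge2$ be distinct integers with sum $2t$, where $\ell\ge2$ and $t$ is an integer. Call the list *solvable* if some $\ell$ of its members sum to $t$.

Deciding solvability is NP-hard, by a standard padding of PARTITION [21]. Given positive integers $c_1,\dots,c_\ell$ with even sum, let $M=1+\sum_ic_i$ and take the numbers $3^iM$ and $3^iM+c_i$. Comparing remainders modulo $M$ and digits in base 3 shows that a subset sums to $t$ exactly when it contains one number from each pair and its $c_i$ add up to half of $\sum_ic_i$.

Define $h(q)=\prod_i(1-\lambda_iq)=\sum_{i=0}^{2\ell}h_iq^i$. A solution gives a factorization
$$h=\alpha_1\alpha_2,\qquad \alpha_j(q)=1-tq+\sum_{i=2}^{\ell}\alpha_{j,i}\,q^i. \tag{7}$$

Set $\Lambda=(2t)^{\ell^2}$, which has polynomial bit length. In this section and in Appendix C, both $X=O(Y)$ and $\|X\|\lesssim Y$ mean $\|X\|\le\Lambda^CY$ for an absolute constant $C$. For polynomials, the bound applies to every coefficient. The parameters are
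$$\tau=\Lambda^{-C_0},\qquad \varepsilon=\tau^k\ \ (k\ge6\text{ an integer}),\qquad \Omega=\varepsilon^{-8}.$$
No implied constant depends on $C_0$ or $k$. We fix the absolute integer $C_0$ last, large enough for the finitely many comparisons below.

**Step 2: A plant that multiplies polynomials.** Let $q=1/(s+1)$. The state
$$x=(p_1,\dots,p_{3\ell+2},\ y_1,\dots,y_{2\ell+1},\ e_1,e_2)$$
has dimension $N=5\ell+5$. Its dynamics, in the Laplace domain, are
$$\begin{aligned}
&p_1=qw_0, &&p_i=qp_{i-1},\\
&y_1=qg, &&y_i=qy_{i-1}, &&g:=\tau(p_1-tp_2+u_1),\\
&e_1=\tau qr, &&e_2=qe_1, &&r:=y_{\ell+1}-ty_{\ell+2}+u_2-\tau\textstyle\sum_{i=0}^{2\ell}h_ip_{\ell+2+i}.
\end{aligned} \tag{8}$$
The output is $z_0=e_1-e_2=\tau q(1-q)r$.

Write this system as $\dot x=A_0x+B_0u+b_0w_0$, $z_0=c^{\mathsf T}x$. Then $A_0+I$ is strictly lower triangular and $\|B_0\|=\tau$. Put $G_0=-A_0^{-1}B_0$. Because $1-q$ vanishes at $s=0$, we have $c^{\mathsf T}G_0=0$.

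Call the coordinates $p_3,\dots,p_{\ell+1}$ and $y_{\ell+3},\dots,y_{2\ell+1}$ *free*, and call the others *locked*. Let $D$ be diagonal, with entry $1$ on free coordinates and $\tau^{-2}$ on locked ones.

**Step 3: The robustness channel.** Add states $\mu,f\in\mathbb R^N$ and disturbances $w',w_\mu,v\in\mathbb R^N$:
$$\begin{aligned}
\dot x&=A_0x+B_0u+b_0w_0+\varepsilon w'-\varepsilon A_0Dv,\\
\dot\mu&=-\mu+\tfrac12w_\mu+\varepsilon Dv,\\
\dot f&=-\Omega f+\Omega v.
\end{aligned} \tag{9}$$
Choose the weights so that
$$\begin{aligned}|z_2|^2&=|z_0|^2+\varepsilon^2|u|^2,\\ |z_\infty|^2&=f^{\mathsf T}\big(I-\tfrac43\varepsilon^2D^2\big)f+|\mu|^2+\eta^2\big(|u|^2+\varepsilon^2|x|^2\big).\end{aligned} \tag{10}$$
Here $\eta=\Lambda^{-C_1}$, where $C_1$ is an absolute integer fixed in Appendix C.3 before $C_0$.

The state matrix of (9) is Hurwitz and its disturbance matrix has full row rank. The weights satisfy the definiteness conditions of Assumption 1.

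**Proposition 1.** *The instance (9)–(10) has the following properties.*

1. *The gain $K=0$ satisfies $\|\mathbf T_\infty(K)\|_{\mathcal H_\infty}^2\le1+\varepsilon^2$.*
2. *If the list is solvable, some stabilizing gain satisfies the same bound and has $J(K)\le\varepsilon^2\tau^{-5}$.*
3. *If the list is not solvable, every stabilizing gain with $\|\mathbf T_\infty(K)\|_{\mathcal H_\infty}^2\le1+5\varepsilon^2$ has $J(K)>\tau^6$.*

The proof occupies Appendices C.1–C.3.

### 5.3 Proof of Theorem 4

Take $\beta=1+\varepsilon^2$. Assumption 1 then holds by Proposition 1(1). The cost of a rational stabilizing gain can be computed exactly in polynomial time from a Lyapunov equation.

For the first task, take $\delta=\varepsilon^2$ and $k=\lceil6/\nu\rceil$. Then $(1+\delta)^2\beta^2\le1+5\varepsilon^2$. On a solvable list, the algorithm returns a gain with
$$J(K)\le\delta^{-1+\nu}\varepsilon^2\tau^{-5}=\varepsilon^{2\nu}\tau^{-5}\le\tau^6.$$
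On an unsolvable list, it returns a gain with $J(K)>\tau^6$. It therefore decides solvability.

For the second task, the ratio of the two thresholds in Proposition 1 is $\tau^{11}\varepsilon^{-2}$, which is at least $1/\varepsilon$ when $k\ge11$. The input length satisfies $L\le CN^2\log_2(1/\varepsilon)$ for an absolute constant $C$. Choosing $k=\max\{11,\lceil(CN^2)^{1/\nu}\rceil\}$ gives $1/\varepsilon\ge2^{L^{1-\nu}}$ and keeps the reduction polynomial. The same comparison decides solvability. ∎

**Remark 1.** The reductions use binary encoding, and $\delta$ is exponentially small. We do not claim strong NP-hardness, or hardness for a fixed $\delta$.

## 6 Conclusions

The classical surrogate solves the true single-channel problem within the golden ratio, even against controllers of arbitrary order. For two channels it achieves a trade-off whose exponent no polynomial-time method can improve, unless P = NP. The benign landscape established in [1] therefore comes with guarantees for the original cost, although the original static problem is NP-hard.

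Two questions remain. The constant $\varphi$ is sharp over convex classes, but for unconstrained state feedback we know only that the best constant lies in $[6/5,\varphi]$. We also do not know whether the static single-channel problem has a polynomial-time approximation scheme.

## Appendix

### A Proof of Theorem 2

Normalize $\beta=1$, and let $T_\theta=T+\theta(S-T)$. For $0\le\theta\le\frac12$, the norms $\|T_\theta\|_{\mathcal H_\infty}$ are bounded away from $1$. Dominated convergence therefore allows differentiation under the integral, and minimality gives
$$0\le\frac{d}{d\theta}\mathcal I_1(T_\theta)\Big|_{\theta=0^+}=\frac1\pi\int_{\mathbb R}\operatorname{Re}\operatorname{tr}\big[(I-T^*T)^{-1}T^*(S-T)\big]d\omega. \tag{11}$$
Integrating (5) now proves the bound.

For sharpness, let $b_k$ be the Butterworth filter with $|b_k(\mathrm j\omega)|^2=1/(1+\omega^{2k})$. Fix $0<\xi<\varphi/2$ and $\sigma\in(0,1)$. For an integer $d\ge1$, put $a^2=\xi/d$, and let $\mathcal T$ be the segment joining
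$$T=b_k\operatorname{diag}(\sigma,\,aI_d)\qquad\text{and}\qquad S=b_k\operatorname{diag}(1,\,a\varphi^{-2}I_d).$$
As $k\to\infty$, the derivative in (11) tends to
$$\frac2\pi\left[\frac{\sigma}{1+\sigma}-\frac{\xi}{\varphi(1-\xi/d)}\right].$$
This is positive when $\sigma$ is close to $1$ and $d$ is large. For large $k$, convexity then shows that $T$ minimizes the entropy on $\mathcal T$. Also $\|S\|_{\mathcal H_\infty}=1$, and
$$\frac{\|T\|_{\mathcal H_2}^2}{\|S\|_{\mathcal H_2}^2}=\frac{\sigma^2+\xi}{1+\xi\varphi^{-4}}.$$
As $\sigma\to1$ and $\xi\to\varphi/2$, this ratio tends to $(2+\varphi)/(2+\varphi^{-3})=\varphi$. ∎

### B Proof of Theorem 3

Let $\bar\beta=(1+\delta)\beta$, and let $\Phi$ be a response with $\|\mathbf T_\infty(\Phi)\|_{\mathcal H_\infty}\le\beta$. Take a minimal realization
$$\begin{bmatrix}\Phi_x\\\Phi_u\end{bmatrix}=\begin{bmatrix}C_x\\C_u\end{bmatrix}(sI-\mathcal A)^{-1}\mathcal B,\qquad\text{and set}\quad \mathcal C=\begin{bmatrix}Q_\infty^{1/2}C_x\\R_\infty^{1/2}C_u\end{bmatrix}.$$
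Equation (1) and controllability imply
$$C_x\mathcal B=B_w,\qquad C_x\mathcal A=AC_x+BC_u. \tag{12}$$
Let $\Sigma$ be the controllability Gramian, and let $\mathcal X$ be the stabilizing solution of (2) at level $\bar\beta$.

**Comparing $\mathcal X$ with $\Sigma$.** Fix $p_0$ and solve
$$\dot p=\mathcal A^{\mathsf T}p+\mathcal C^{\mathsf T}d,\qquad d=\bar\beta^{-2}\mathcal C\mathcal Xp,\qquad p(0)=p_0.$$
The solution decays exponentially. By (2),
$$\frac d{dt}\,p^{\mathsf T}\mathcal Xp=-|\mathcal B^{\mathsf T}p|^2+\bar\beta^2|d|^2.$$
The signal $\mathcal B^{\mathsf T}p$ is the sum of a free response of energy $p_0^{\mathsf T}\Sigma p_0$ and the output of $\mathbf T_\infty(\Phi)^{\mathsf T}$ driven by $d$. Integrating gives
$$p_0^{\mathsf T}\mathcal Xp_0\le\Big(\sqrt{p_0^{\mathsf T}\Sigma p_0}+\beta\|d\|_{L_2}\Big)^2-\bar\beta^2\|d\|_{L_2}^2\le\frac{\bar\beta^2}{\bar\beta^2-\beta^2}\,p_0^{\mathsf T}\Sigma p_0. \tag{13}$$

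**Passing to a static gain.** Set $X=C_x\mathcal XC_x^{\mathsf T}$ and $Y=C_u\mathcal XC_x^{\mathsf T}$. Since $B_w$ has full row rank, so does $C_x$, and therefore $X\succ0$.

Multiply (2) by $C_x$ on the left and $C_x^{\mathsf T}$ on the right. By (12), the pair $(X,Y)$ satisfies the constraint in (3) at level $\bar\beta$, with equality. A Schur complement gives $YX^{-1}Y^{\mathsf T}\preceq C_u\mathcal XC_u^{\mathsf T}$. By (13), the objective in (3) is then at most $\bar\beta^2J(\Phi)/(\bar\beta^2-\beta^2)$. Taking the infimum over $\Phi$ finishes the proof. ∎

### C Proofs for Section 5

We use the elementary bound
$$\|G(s)\|_F\le\|G\|_{\mathcal H_2}/\sqrt{2s}\qquad(s>0,\ G\in\mathcal{RH}_2), \tag{14}$$
which is the Cauchy–Schwarz inequality applied to the impulse response.

#### C.1 Gains obtained from a partition

A *model gain* $F\in\mathbb R^{2\times N}$ is either $F=0$ or, for a solvable list, the gain
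$$u_1=\sum_{i=2}^\ell\alpha_{1,i}\,p_{i+1},\qquad u_2=\sum_{i=2}^\ell\alpha_{2,i}\,y_{\ell+1+i} \tag{15}$$
given by (7). Write $A_F=A_0+B_0F$ and $\Psi_F=(sI-A_F)^{-1}$.

**Lemma 3.** *For every model gain, $A_F$ is Hurwitz, $FD=F$, $\|F\|\lesssim1$, and $\|\Psi_F(s)\|\lesssim|q|$ for $\operatorname{Re}s\ge0$. For the gain (15), moreover, $c^{\mathsf T}\Psi_Fb_0\equiv0$.*

*Proof.* The gain uses only free coordinates, so $FD=F$. Its entries, and those of the strictly lower triangular matrix $A_F+I$, have modulus at most $(2t)^{2\ell}$. The resolvent bound follows from $\Psi_F=q\sum_{i<N}q^i(A_F+I)^i$. Under (15), the equations (8) give $g=\tau q\alpha_1w_0$ and $r=\tau q^{\ell+2}(\alpha_1\alpha_2-h)w_0=0$. ∎

#### C.2 Recovering a partition from a gain

**Lemma 4.** *Close the loop in (8) by $u=K_xx+K_\mu\mu$, where $\mu=qw_\mu/2$. Suppose that the loop is stable and*
$$\|K_x\|+\|K_\mu\|+\big\|(K_x+\tfrac43K_\mu)D\big\|\lesssim1. \tag{16}$$
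*If the $\mathcal H_2$ norm from $(w_0,w_\mu)$ to $z_0$ is at most $\tau^3$, then the list is solvable.*

*Proof.* For $j=1,2$, define the polynomials
$$\pi_j(q)=\sum_i(K_x)_{j,p_i}\,q^i,\qquad \psi_j(q)=\sum_i(K_x)_{j,y_i}\,q^i,$$
and set
$$a_1=q-tq^2+\pi_1,\qquad a_2=q^{\ell+1}-tq^{\ell+2}+\psi_2.$$

*Polynomial identities.* Evaluate the closed loop at $s\in\{1,\dots,N\}$ with an input $(w_0,w_\mu)$ of unit norm. By (14), $z_0=O(\tau^3)$. Hence $r=O(\tau^2)$ and $e_1,e_2=O(\tau^3)$. It follows that
$$u_j=\pi_jw_0+\psi_jg+(K_\mu\mu)_j+O(\tau^3).$$
Solving for $g$ gives $g=\tau\big(a_1w_0+(K_\mu\mu)_1\big)+O(\tau^2)$. Substitution into $r$ yields
$$r=\big[\pi_2+\tau(a_1a_2-q^{\ell+2}h)\big]w_0+(K_\mu\mu)_2+\tau a_2\,(K_\mu\mu)_1+O(\tau^2).$$
Taking one input coordinate at a time, we find at each of the $N$ points that
$$\pi_2+\tau(a_1a_2-q^{\ell+2}h)=O(\tau^2), \tag{17}$$
$$(K_\mu)_{2,i}+\tau a_2\,(K_\mu)_{1,i}=O(\tau^2)\qquad(1\le i\le N). \tag{18}$$
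The left sides are polynomials in $q$ of degree less than $N$. The nodes $q=1/(s+1)$ are separated by at least $(N+1)^{-2}$, so their Lagrange basis polynomials have coefficients $O(1)$. Thus (17) and (18) hold coefficientwise.

*The locked coordinates are nearly unused.* By (16), the locked columns of $K_x+\frac43K_\mu$ are $O(\tau^2)$. Since $a_2(0)=0$, the constant term of (18) shows that row 2 of $K_\mu$ is $O(\tau^2)$. Hence row 2 of $K_x$ is $O(\tau^2)$ on the locked coordinates.

In particular, the coefficient of $q^{\ell+1}$ in $a_2$ is $1+O(\tau^2)$. The same coefficient of (18) now shows that row 1 of $K_\mu$ is $O(\tau)$. Hence row 1 of $K_x$ is $O(\tau)$ on the locked coordinates.

Consequently,
$$a_1=q\alpha_1+O(\tau),\qquad a_2=q^{\ell+1}\alpha_2+O(\tau),$$
where $\alpha_1,\alpha_2$ are real polynomials of degree at most $\ell$, of the form $1-tq+\cdots$, with coefficients $O(1)$. The coefficients of $\pi_2$ in degrees $\ell+2$ and above are $O(\tau^2)$. Reading (17) in those degrees gives
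$$\alpha_1\alpha_2-h=O(\tau).$$

*Rounding.* Let $\hat\alpha_j(\lambda)=\lambda^\ell\alpha_j(1/\lambda)=\lambda^\ell-t\lambda^{\ell-1}+\cdots$. Since $h(1/\lambda_i)=0$, we have $\hat\alpha_1(\lambda_i)\hat\alpha_2(\lambda_i)=O(\tau)$. This product therefore has modulus less than $\ell^{-2}$ for every $i$.

So one of the two polynomials, say $\hat\alpha_1$, has modulus less than $1/\ell$ at all $\lambda_i$ with $i$ in some set $\mathcal S$ of size $\ell$. The polynomial $\hat\alpha_1-\prod_{i\in\mathcal S}(\lambda-\lambda_i)$ has degree less than $\ell$. Lagrange interpolation expresses its coefficient of $\lambda^{\ell-1}$ as
$$\sum_{i\in\mathcal S}\lambda_i-t=\sum_{i\in\mathcal S}\frac{\hat\alpha_1(\lambda_i)}{\prod_{j\in\mathcal S\setminus\{i\}}(\lambda_i-\lambda_j)}.$$
The denominators are nonzero integers, so the right side has modulus less than $1$. The left side is an integer and must therefore vanish. ∎

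#### C.3 Proof of Proposition 1

**Parts 1 and 2.** Use $u=Fx$ with a model gain $F$, and write $w=(w_0,w')$. Since $FD=F$, we have $-A_0D=(sI-A_F)D-sD+B_0F$. Hence
$$x=\varepsilon Dv+\Psi_F\big(b_0w_0+\varepsilon w'-\varepsilon sDv+\varepsilon B_0Fv\big). \tag{19}$$
Let $s=\mathrm j\omega$ and $\vartheta=|sq|$, so that $|q|^2=1-\vartheta^2$. Lemma 3 and $\varepsilon\|D\|\le1$ give
$$|u|+\varepsilon|x|\lesssim\varepsilon|v|+\vartheta\varepsilon|Dv|+|w|.$$
We can therefore fix $C_1$ so that
$$\eta^2\big(|u|^2+\varepsilon^2|x|^2\big)\le\varepsilon^2|v|^2+\vartheta^2\varepsilon^2|Dv|^2+|w|^2.$$
The other two terms of $|z_\infty|^2$ satisfy
$$f^*\big(I-\tfrac43\varepsilon^2D^2\big)f\le|v|^2-\tfrac43\varepsilon^2|Dv|^2,$$
$$|\mu|^2=(1-\vartheta^2)\big|\varepsilon Dv+\tfrac12w_\mu\big|^2\le(1-\vartheta^2)\big(\tfrac43\varepsilon^2|Dv|^2+|w_\mu|^2\big).$$
Adding the three bounds gives
$$|z_\infty|^2\le(1+\varepsilon^2)|v|^2+|w_\mu|^2+|w|^2,$$
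which proves the $\mathcal H_\infty$ claims.

For the gain (15), the input $w_0$ does not affect $z_0$. The inputs $w'$ and $v$ contribute $O(\varepsilon^2\tau^{-4})$ to its squared $\mathcal H_2$ norm, and $\|\Phi_u\|_{\mathcal H_2}\lesssim1$. Thus $J\lesssim\varepsilon^2\tau^{-4}$, and so $J\le\varepsilon^2\tau^{-5}$.

**Part 3.** Suppose that $K=[K_x\ \ K_\mu\ \ K_f]$ is stabilizing, with $\|\mathbf T_\infty(K)\|_{\mathcal H_\infty}^2\le1+5\varepsilon^2$ and $J(K)\le\tau^6$. We show that the list is solvable. No bound on $K$ is assumed.

*The gain on $f$ is small.* We have $\|\Phi_u\|_{\mathcal H_2}\le1/\varepsilon$. By (14), the matrix $U=\Phi_u(\Omega)$ satisfies $\|U\|\le\varepsilon^3$. Evaluating the closed-loop equations at $s=\Omega$ gives
$$U=K\operatorname{diag}\big((\Omega I-A_0)^{-1},\ (\Omega+1)^{-1}I,\ \tfrac12I\big)\left(\tilde B+\begin{bmatrix}B_0U\\0\\0\end{bmatrix}\right),$$
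where
$$\tilde B=\begin{bmatrix}b_0&\varepsilon I&0&-\varepsilon A_0D\\0&0&\frac12I&\varepsilon D\\0&0&0&I\end{bmatrix}.$$
Inverting the last three block columns shows that $\tilde B$ has a right inverse of norm $O(1/\varepsilon)$. Since the perturbation has norm at most $\varepsilon^3$, the perturbed matrix also has such a right inverse. Multiplying by it and reading the last block gives
$$K_f=O(\varepsilon^2). \tag{20}$$

*Two tests at zero frequency.* At $s=0$ with $w=0$, the equations are
$$x=\varepsilon Dv+G_0u,\qquad \mu=\tfrac12w_\mu+\varepsilon Dv,\qquad f=v,$$
and $G_0=O(\tau)$.

First take $v=0$, and write $u=U_1w_\mu/2$. The $\mathcal H_\infty$ bound gives $\|U_1\|\lesssim1/\eta\lesssim1$, and the feedback law gives
$$U_1=K_\mu+K_xG_0U_1. \tag{21}$$

Next take $w_\mu=\frac23\varepsilon Dv$, and write $u=\varepsilon U_2v$. Then $\mu=\frac43\varepsilon Dv$. The first two terms of $|z_\infty|^2$ add up to
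$$|v|^2+\tfrac49\varepsilon^2|Dv|^2=|v|^2+|w_\mu|^2,$$
which is the whole input energy. Therefore $\eta^2|u|^2\le5\varepsilon^2(|v|^2+|w_\mu|^2)\le10\varepsilon^2|v|^2$. Thus $\|U_2\|\lesssim1$, and
$$U_2=\big(K_x+\tfrac43K_\mu\big)D+K_xG_0U_2+K_f/\varepsilon. \tag{22}$$

*Bounding the gain.* Put $U_3=U_2D^{-1}-\frac43U_1=O(1)$. Equations (21) and (22) give
$$K_x(I+G_0U_3)=U_3-K_fD^{-1}/\varepsilon.$$
Since $G_0U_3=O(\tau)$, the bound (20) implies $K_x=O(1)$. Then (21) gives $K_\mu=O(1)$, and (22) gives $(K_x+\frac43K_\mu)D=O(1)$. This is (16).

When $v=w'=0$, we have $f=0$ and the closed loop is that of Lemma 4. Its $\mathcal H_2$ norm is at most $\sqrt{J(K)}\le\tau^3$. Hence the list is solvable. ∎

#### C.4 Proof of Theorem 5

Delete $\mu$ and $w_\mu$ from (9), and take $\varepsilon=\tau^6$ and $\kappa=\varepsilon^{17}$. Use the single output defined by
$$|z|^2=f^{\mathsf T}Q_ff+\kappa^2\big(|z_0|^2+\varepsilon^2|u|^2+\kappa^2|x|^2\big),\qquad Q_f=I-\kappa^2\varepsilon^2Dcc^{\mathsf T}D.$$
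Both weight matrices are positive definite, and $W\succ0$. The state $f$ is unaffected by feedback and has covariance $\frac\Omega2I$. Therefore
$$J(K)=\tfrac\Omega2\operatorname{tr}Q_f+\kappa^2\tilde J(K),$$
where $\tilde J(K)$ is the squared $\mathcal H_2$ norm of the map to $(z_0,\varepsilon u,\kappa x)$.

**Model gains are feasible.** Let $u=Fx$ with a model gain, and set $Z=(z_0,\varepsilon u)$. At $s=\mathrm j\omega$, split $Z=Z_0v+Z'$, where $Z_0$ is the zero-frequency gain from $v$ to $Z$. By (19) and $c^{\mathsf T}G_0=0$,
$$|Z_0v|^2\le\varepsilon^2|c^{\mathsf T}Dv|^2+\Gamma^2\varepsilon^4|v|^2,$$
where $\Gamma=\Lambda^C$ for an absolute positive integer $C$.

Let $\theta=|\omega|/\sqrt{\omega^2+\Omega^2}$. Since $\Psi_F(s)-\Psi_F(0)=-s\Psi_F(s)\Psi_F(0)$ and $|sq|\le\Omega\theta$, Lemma 3 gives
$$|Z'|\lesssim|w|+\Omega\theta|v|,\qquad |x|\lesssim|w|+|v|.$$
We also have
$$f^*Q_ff=(1-\theta^2)\big(|v|^2-\kappa^2\varepsilon^2|c^{\mathsf T}Dv|^2\big),\qquad |Z|^2\le(1+\kappa)|Z_0v|^2+\tfrac2\kappa|Z'|^2.$$
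Combining these estimates,
$$|z|^2\le\big(1-\theta^2+\Gamma^2\kappa^2\varepsilon^4\big)|v|^2+O\big(\kappa^3|v|^2+\kappa\Omega^2\theta^2|v|^2+\kappa|w|^2\big).$$
Because $\kappa\Omega^2=\varepsilon$, the remainder is at most $\kappa^2\varepsilon^4|v|^2+\theta^2|v|^2+|w|^2$. Hence $\|\mathbf T\|_{\mathcal H_\infty}^2\le1+2\Gamma^2\kappa^2\varepsilon^4$.

Set $\beta=1+2\Gamma^2\kappa^2\varepsilon^4$. Every model gain then lies in $\mathcal K_\beta$, so Assumption 1 holds. On a solvable list, the gain (15) has $\tilde J\lesssim\varepsilon^2\tau^{-4}=\tau^8$, and hence $\tilde J\le\tau^7$.

**A cheap feasible gain yields a partition.** Let $K=[K_x\ \ K_f]\in\mathcal K_\beta$ with $\tilde J(K)\le\tau^6$. The proof of (20), with the $\mu$ blocks removed, gives $K_f=O(\varepsilon^2)$.

At zero frequency with $w=0$, we have $z_0=\varepsilon c^{\mathsf T}Dv$ regardless of $u$. Thus $|z|^2\ge|v|^2+\kappa^2\varepsilon^2|u|^2$. Since $\beta^2\le1+5\Gamma^2\kappa^2\varepsilon^4$, it follows that $u=\varepsilon U_2v$ with $U_2=O(1)$.

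Equation (22) holds with $K_\mu=0$. The final step of Appendix C.3, with $U_1=0$, gives (16). By Lemma 4, the list is solvable.

We conclude that $J_{\rm st}(\beta)\le\frac\Omega2\operatorname{tr}Q_f+\kappa^2\tau^7$ if and only if the list is solvable. All the data have polynomial bit length, which completes the reduction. ∎
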